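\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\M}{\overline{\MM}}
\newcommand{\nq}{\mathbb{Q}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CS}{\mathsf{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}
\newtheorem*{rem}{Remark}

\begin{document}

\title[The Cohomology Ring in Genus One]
{The Cohomology Ring of the Moduli Space of Stable Curves in Genus One}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give generators and relations for the rational cohomology ring of
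$\M_{1,n}$ for all $n$, extending Keel's theorem to genus one. The even
part is generated in codimension at most $3$, with relations in
codimension at most $6$, and both bounds are sharp for $n\ge 11$. The
remaining generators come from cusp forms. The product of two of them is
their intersection pairing times $\lambda$ times a determinant of boundary
divisors, up to an explicit constant. As an application, we find all pairs
$(g,n)$ for which the cohomology ring of $\M_{g,n}$ is Koszul.
\end{abstract}

\maketitle

The cohomology ring of the moduli space $\M_{0,n}$ of stable rational
curves has a short description due to Keel \cite{Ke}. It is generated by
the boundary divisors, subject to linear and quadratic relations. These
relations underlie the WDVV equations of quantum cohomology \cite{KM}. The
description also led Manin to ask whether the ring is Koszul, which was
proved by Dotsenko \cite{Do}. In this paper we solve the corresponding
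presentation problem in genus one, for any number of marked points.

Two new features appear in genus one. Belorousski \cite{Be} found that the
divisors generate the ring only for $n\le 5$, and for $n\ge 11$ cusp forms
contribute cohomology of odd degree. Much is known about the additive
structure. Getzler \cite{G} discovered a relation among the strata of
$\M_{1,4}$, and Petersen \cite{P} proved Getzler's claim that the strata
span the even cohomology, with all linear relations coming from this one
and from Keel's. Canning, Larson, and Payne \cite{CLP} gave additive
generators for the odd cohomology, and the groups of degree $11$, $13$, and
$15$ are described in \cite{CLP11,CLPW,BIKL}. Presentations of the ring have
been obtained for small $n$ \cite{Be,BD}, and Tavakol \cite{Ta} gave one for
the tautological ring of the locus of curves of compact type. To our
knowledge, there has been no presentation of $H^\bullet(\M_{1,n})$ for
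general $n$, and no bound independent of $n$ for the degrees of the
relations in its even part.

In the first part of the paper we treat the even cohomology. Besides the
divisors $D_S$ of curves with a rational tail carrying the points in $S$,
we use the classes of strata whose dual graph is a cycle. Cycles of length
at most $3$ suffice as generators. The main point is that all relations
follow from those of codimension at most $6$, which we list explicitly.
Thus the numbers $3$ and $6$ take the place of $1$ and $2$ in Keel's theorem.

In the second part we add the cusp forms. Let $U\subset\nq^n$ consist of
the vectors with sum zero. A class $f$ in the cuspidal cohomology of weight
$m+2$ gives classes $f(u_1,\ldots,u_m)\in H^{m+1}(\M_{1,n})$, which are
multilinear and alternating in $u_a\in U$. We prove that
\begin{equation}\label{product}
f(u_1,\ldots,u_m)\,g(v_1,\ldots,v_m)=
\frac{24\,(f,g)}{(m+1)!}\,\lambda\,\det\big(\theta(u_a,v_b)\big).
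\end{equation}
Here $\lambda$ is the Hodge class, $\theta(u,v)$ is an explicit combination
of the $D_S$, and $(f,g)$ is the intersection pairing, which corresponds to
the Petersson product. Classes of different weights have product zero. The
complete presentation is Thm.~\ref{main}.

In section 1, we contract the rational tails and multiply the strata of the
resulting space. In section 2, we describe its cohomology additively,
adapting the weight argument of \cite{P}. In section 3, we prove the
presentation of its even cohomology. In section 4, we treat the cusp forms.
In section 5, we restore the rational tails by the method of Fulton and
MacPherson \cite{FM}. In section 6, we show that our bounds are sharp and
answer Manin's question in positive genus.

\section{Curves Without Rational Tails}

\begin{nota}
All spaces are stacks over $\mathbb{C}$, and cohomology has rational
coefficients. A class in $H^{2d}$ has \emph{codimension} $d$, and $H^\ev$ is
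graded by codimension. We write $[n]=\{1,\ldots,n\}$ and
$S^c=[n]\setminus S$.
\end{nota}

\subsection{Basic Definitions}

Let $Y_n$ be Hassett's moduli space \cite{Ha} of genus one curves with $n$
points of small weight. It is a smooth proper Deligne--Mumford stack of
dimension $n$. It parameterizes smooth curves and cycles of rational
curves, with $n$ smooth marked points which may coincide, such that every
component contains a marked point. We have $Y_n=\M_{1,n}$ for $n\le 2$.

Every map $\mu:[k]\to[n]$ gives a morphism $Y_n\to Y_k$, which marks the
points $x_{\mu(1)},\ldots,x_{\mu(k)}$ and stabilizes. The class $\lambda$ is
pulled back from $Y_1$, where it has degree $\frac1{24}$. Let
$\Delta_{ij}\cong Y_{n-1}$ be the divisor $x_i=x_j$. It is pulled back from
$Y_2$, where its normal bundle has class $-\lambda$. Hence, for distinct
$i,j,k$,
\begin{equation}\label{diag}
\Delta_{ij}(\Delta_{ij}+\lambda)=0,\qquad
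\Delta_{ij}(\Delta_{ik}-\Delta_{jk})=0 .
\end{equation}
We put $\Delta_{ijk}=\Delta_{ij}\Delta_{ik}$, which is symmetric in its
indices.

\subsection{Necklaces}

\begin{df}
A \emph{necklace} of \emph{length} $r\ge1$ is a cyclically ordered partition
$C=(I_1,\ldots,I_r)$ of $[n]$ into nonempty \emph{blocks}. The blocks are
separated by $r$ \emph{gaps}. We write $\bar C$ for the reversed necklace.
If $T$ is a nonempty set of gaps, $C_T$ is obtained by erasing the other
gaps, and we say that $C$ \emph{refines} $C_T$.
\end{df}

Let $L_I$ be the Losev--Manin space \cite{LM} of chains of rational curves
with two ends and with possibly coinciding points labeled by $I$. It is a
smooth projective toric variety. Its boundary divisors
$[A,B]\cong L_A\times L_B$ are indexed by the ordered partitions of $I$ into
two nonempty sets. Let $\psi_-$ and $\psi_+$ be the cotangent classes at the
two ends. For $i\ne j$ in $I$ and any $p\in I$ one has
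\begin{equation}\label{chain}
\Delta_{ij}=\sum_{i\in A,\ j\in B}[A,B],\qquad
\psi_-=\sum_{p\in B}[A,B],\qquad \psi_+=\sum_{p\in A}[A,B].
\end{equation}
The first formula compares two fibers of the function $x_i/x_j$. The others
give the zeros of $dz$ and $d(1/z)$ at the ends, where $z$ is the coordinate
with $z(x_p)=1$.

Gluing chains into a cycle gives $\xi_C:L_C=\prod_sL_{I_s}\to Y_n$. We put
\[
N_C=\xi_{C*}1,\qquad b_S=b_{S^c}=\tfrac12N_{(S,S^c)} .
\]
Then $N_C=N_{\bar C}$ has codimension $r$, and $N_{([n])}=24\lambda$. The
images of the $\xi_C$ are the closed boundary strata of $Y_n$. The degree
of $\xi_C$ onto its image is $2$ for $r\le2$ and $1$ otherwise. Under a
forgetful map, $N_C$ pulls back to the sum over all ways of distributing
the new points among the blocks of $C$.

\subsection{Products of Strata}

For a set $F$ of gaps of a necklace $E$, put
\[
N_E(F)=\xi_{E*}\prod_{e\in F}(-\psi_e-\psi'_e),
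\]
where $\psi_e,\psi_e'$ are the cotangent classes of the two branches at the
node $e$. By \eqref{chain},
\begin{equation}\label{expand}
N_E(F)=(-1)^{|F|}\sum N_{E'} .
\end{equation}
The sum is over all ways to choose, for each $e\in F$, one of the two
blocks $I$ next to $e$ and a nonempty set $J_e\subset I\setminus\{\min I\}$,
with the sets $J_e$ disjoint. The necklace $E'$ is obtained by splitting
off each $J_e$ as a new block, on the side of $I$ which faces $e$.

\begin{prop}
For every necklace $C$,
\begin{equation}\label{divisor}
\lambda N_C=0,\qquad
\Delta_{ij}N_C=\sum_{i\in A,\ j\in B}N_{(\ldots,A,B,\ldots)} .
\end{equation}
The sum is over the ways to split the block containing $i$ and $j$, and it
is empty if there is no such block. If $C$ and $C'$ have length at least
$2$, then
\begin{equation}\label{excess}
N_CN_{C'}=C*C'+C*\bar C',\qquad C*C'=\sum N_E(T\cap T').
\end{equation}
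Here the sum is over necklaces $E$ with sets of gaps $T,T'$ such that
$E_T=C$, $E_{T'}=C'$, and every gap of $E$ lies in $T\cup T'$.
\end{prop}

\begin{proof}
The space $L_C$ maps to a point of $Y_1$, so $\lambda N_C=0$. The second
formula follows from \eqref{chain}. The fiber product of $L_C$ and $L_{C'}$
over $Y_n$ is the disjoint union of the spaces $L_E$ in \eqref{excess}; the
two sums record whether the two orientations of the cycle agree. The excess
bundle is the sum of the normal lines at the common nodes, as in
\cite[Appendix A]{GP}.
\end{proof}

A proper nonempty set $S\subset[n]$ is \emph{compatible} with $C$ if it is
a union of consecutive blocks in some refinement of $C$. Otherwise
$b_SN_C=0$ by \eqref{excess}. A block is \emph{mixed} for $S$ if it meets
both $S$ and $S^c$.

A \emph{chord} of $C$ is a pair $P$ of gaps which do not bound a common
block. If $C$ has length at least $4$, any three gaps contain a chord. We
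write $C_P=(S_P,S_P^c)$ and $b_P=b_{S_P}$. The necklace obtained by erasing
$P$ is denoted by $C\setminus P$.

\begin{lm}\label{chord}
Let $P$ be a chord of a necklace $C$ of length $r$. If $r\ge5$, every
refinement of $C\setminus P$ in which $S_P$ is a union of consecutive blocks
refines $C$, and
\[
b_PN_{C\setminus P}=N_C .
\]
If $r=4$, this product is $2N_C$.
\end{lm}

\begin{proof}
Two blocks of $C\setminus P$ are mixed for $S_P$, so each of them must
contain one of the two gaps bounding $S_P$. If there is a third block, it
determines on which side $S_P$ lies. If there is none, the two choices give
$C$ and $\bar C$. Now apply \eqref{excess}.
\end{proof}

\section{The Additive Structure}

\subsection{Powers of an Elliptic Curve}

Let $Y_n^\circ\subset Y_n$ be the locus of smooth curves. It is a family of
abelian varieties over $\MM_{1,1}$, whose fiber over $X$ is
$X^n/X\cong X^{n-1}$. The cohomology of this fiber is $\bigwedge(V\otimes U)$,
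where $V=H^1(X)$ and $U=\{u\in\nq^n:\sum u_i=0\}$. Decompose it under
$SL(V)$ as
\[
\textstyle\bigwedge(V\otimes U)=\bigoplus_{m\ge0}V_m\otimes M_m,\qquad
V_m=\Sym^mV .
\]
Then $M_0$ is the ring of invariants, and each $M_m$ is a module over it.

Choose a symplectic basis $\alpha,\beta$ of $V$, and write
$\alpha_u=\alpha\otimes u$ and $\beta_u=\beta\otimes u$. We identify $M_m$
with the space of highest weight vectors of weight $m$. It contains a copy
of $\bigwedge^mU$, spanned by the products $\alpha_{u_1}\cdots\alpha_{u_m}$.
For $u,v\in U$ define
\[
\theta(u,v)=-\sum_{i\ne j}u_iv_j\,\Delta_{ij}\in H^2(Y_n).
\]
On a fiber, $\Delta_{ij}=\alpha_u\beta_u$ for $u=e_i-e_j$, and therefore
$\theta(u,v)=\alpha_u\beta_v+\alpha_v\beta_u$. The next lemma is classical
invariant theory.

\begin{lm}\label{howe}
The ring $M_0$ is the quotient of $\Sym(\Sym^2U)=\nq[\Delta_{ij}]$ by the
relations $\theta(u,u)^2=0$. For $m\ge1$ the module $M_m$ is generated by
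$\bigwedge^mU$, with the relations
$\theta(u_1,u_1)\cdot u_1\wedge\cdots\wedge u_m=0$.
\end{lm}

\begin{proof}
The relations hold since $\alpha_u^2=0$. By skew Howe duality \cite{Ho},
the part of $M_m$ of degree $m+2j$ is the Schur module of $U$ with diagram
$(2^j,1^m)$. If it is not zero, it is irreducible under $GL(U)$ and contains
a nonzero product
$\theta(v_1,v_1)\cdots\theta(v_j,v_j)\alpha_{u_1}\cdots\alpha_{u_m}$. So the
ring and the modules given by our presentations surject onto the $M_m$.

Polarizing $\theta(u,u)^2=0$ gives
\[
2\theta(u,v)\theta(u,w)=-\theta(u,u)\theta(v,w),\qquad
\theta(u,u)\theta(u,v)=0 .
\]
Hence the relations kill every monomial in which a basis vector of $U$
occurs three times. Only diagrams with at most two columns can survive. The
only such summand of $\Sym^j(\Sym^2U)$ is $(2^j)$, with multiplicity one. By
Pieri's rule, the only such summand of its product with $\bigwedge^mU$ is
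$(2^j,1^m)$, again with multiplicity one.
\end{proof}

\subsection{Weights}

We regard $V_m$ as a local system on $\MM_{1,1}$ and use the
Eichler--Shimura theorem in the following form (see \cite{De,P}). The group
$H^1(\MM_{1,1},V_m)$ vanishes if $m$ is odd or zero. Otherwise its only
possible weights are $m+1$ and $2m+2$. The part of weight $m+1$ is the image
of $H^1_c(\MM_{1,1},V_m)$, and we denote it by $\CS_{m+2}$. Its
complexification is the sum of the space of cusp forms of weight $m+2$ for
$SL_2(\mathbb{Z})$ and its conjugate.

Let $\VV^d\subset H^{2d}(Y_n)$ be spanned by the $N_C$ of length $d$, and
let $\VV=\bigoplus\VV^d$.

\begin{prop}\label{additive}
\begin{enumerate}
\item Restriction to a smooth fiber gives $H^\ev(Y_n)/\VV\cong M_0$.
\item The linear relations among the $N_C$ are spanned by $N_C=N_{\bar C}$
and by
\begin{equation}\label{linear}
\sum_{i\in A,\ j\in B}
\big(N_{(\ldots,A,B,\ldots)}-N_{(\ldots,B,A,\ldots)}\big)=0,
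\end{equation}
where $A\sqcup B$ and the other blocks are fixed.
\item Restriction to $Y_n^\circ$ identifies $H^\odd(Y_n)$ with
$\bigoplus_m\CS_{m+2}\otimes M_m$. The ring $H^\ev(Y_n)$ acts on it through
$M_0$.
\end{enumerate}
\end{prop}

\begin{proof}
The Leray spectral sequence has two columns, and the automorphism $-1$
kills the terms with $m$ odd. Thus
\[
H^\ev(Y_n^\circ)=M_0,\qquad
H^\odd(Y_n^\circ)=\bigoplus_mH^1(\MM_{1,1},V_m)\otimes M_m .
\]
The even part is pure. For $k$ odd, the summand of $H^k(Y_n^\circ)$ indexed
by $m$ has weights $k$ and $k+m+1$, with $m\ge2$. So the weight $k+1$ does
not occur.

Let $Z=Y_n\setminus Y_n^\circ$. Its strata are finite quotients of the open
tori in the spaces $L_C$. The Borel--Moore homology of a torus $T$ of
dimension $p$ has only even weights. Its part of weight $-2e$ lies in degree
$p+e$ and is isomorphic to $\bigwedge^{p-e}H^1(T)$. Consider the spectral
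sequence of the filtration of $Z$ by the dimension of the strata. It shows
that $H_\bullet(Z)$ has only even weights. It also shows that the part of
weight $-2e$ in $H_{2e}(Z)$ is spanned by the strata of dimension $e$,
modulo the divisors of characters of the tori of dimension $e+1$. These
characters are generated by the ratios $x_i/x_j$ within a block, whose
divisors are the sums \eqref{linear}.

Now take the graded piece of weight $k$ of the exact sequence
\[
H^{k-1}(Y_n^\circ)\to H_{2n-k}(Z)(-n)\to H^k(Y_n)\to
W_kH^k(Y_n^\circ)\to0 .
\]
For $k$ even the first term contributes nothing, which gives (1) and (2).
For $k$ odd the second term contributes nothing, which gives (3).
\end{proof}

\subsection{Relations in Codimension Two}

On $Y_n$, Getzler's relation \cite{G} takes the following form. Sums of the
classes $b_S$ are taken over unordered pairs $\{S,S^c\}$.

\begin{lm}\label{four}
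For distinct $i,j,k,l$ one has
\begin{multline}\label{getzler}
\Delta_{ij}\Delta_{kl}+\Delta_{ik}\Delta_{jl}+\Delta_{il}\Delta_{jk}
-\Delta_{ijk}-\Delta_{ijl}-\Delta_{ikl}-\Delta_{jkl}\\
=\frac16\sum_{|S\cap\{i,j,k,l\}|=2}b_S .
\end{multline}
Setting $\lambda=b_S=0$ in \eqref{diag} and \eqref{getzler} gives a
presentation of $M_0$.
\end{lm}

\begin{proof}
For the formula we may take $n=4$. Let $\Gamma$ be the left hand side. On a
smooth fiber, $\Gamma\Delta_{12}$ has degree $2-2=0$. By symmetry and
Poincar\'e duality in $M_0$, the class $\Gamma$ vanishes on the fiber. By
Prop.~\ref{additive} it is a combination of the $b_S$, which we may take to
be symmetric. There are two coefficients to find. On $Y_2$ write
$\Delta=\Delta_{12}$ and $b=b_{\{1\}}$, so that $b=12\lambda\Delta$ by
\eqref{divisor}. The restriction of $\Gamma$ to
$\Delta_{12}\cap\Delta_{34}\cong Y_2$ is
$2\Delta^2+4\lambda\Delta=\frac16b$. Its restriction to
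$\Delta_{12}\cap\Delta_{13}\cong Y_2$ is $-3\lambda\Delta+3\lambda\Delta=0$.
This proves \eqref{getzler}.

By Lemma~\ref{howe}, the ideal of $M_0$ is generated by its quadratic part
$\Sym^4U$, of dimension $\binom{n+2}4$. We have found
$\binom n2+2\binom n3+\binom n4=\binom{n+2}4$ linearly independent quadrics
in this ideal.
\end{proof}

The relations \eqref{linear} are trivial in codimension two, so the $b_S$
form a basis of $\VV^2$. We identify $\sum\phi(S)b_S$ with the function
$\phi$ on subsets of $[n]$, where $\phi(S)=\phi(S^c)$ and
$\phi(\emptyset)=0$. Put $\chi_J(S)=(-1)^{|S\cap J|}$. The functions
$1-\chi_J$, with $J$ nonempty of even size, form another basis.

\begin{lm}\label{five}
The classes $\lambda\Delta_{ij}$ and the classes \eqref{getzler} form a
basis of the span of the $1-\chi_J$ with $|J|\in\{2,4\}$. In particular, if
$\phi(S)$ depends only on the intersection of $S$ with five given points,
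then $\sum\phi(S)b_S$ is a polynomial in $\lambda$ and the $\Delta_{ij}$.
\end{lm}

\begin{proof}
By \eqref{divisor}, $24\lambda\Delta_{ij}=1-\chi_{\{i,j\}}$. For $|J|=4$,
the indicator function of $|S\cap J|=2$ is
$\frac18(3+3\chi_J-\sum_{\{i,j\}\subset J}\chi_{\{i,j\}})$.
\end{proof}

\section{Presentation of the Even Cohomology}

\subsection{The Algebra $R$}

Let $R$ be the commutative graded algebra generated by symbols
$\Delta_{ij}=\Delta_{ji}$ and $N_C=N_{\bar C}$, where $C$ has length at most
$6$. Define $\lambda$ and $b_S$ in terms of the $N_C$ as above. The
relations of $R$ are \eqref{diag}, \eqref{getzler}, and those instances of
\eqref{divisor} and \eqref{excess} which have codimension at most $6$. In
the last of these, $N_E(F)$ stands for the right hand side of
\eqref{expand}.

\begin{thm}\label{even}
The natural map $R\to H^\ev(Y_n)$ is an isomorphism.
\end{thm}

The proof occupies the rest of this section. Let $\II\subset R$ be the
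ideal generated by the $N_C$. By Lemma~\ref{four}, $R/\II=M_0$. So it is
enough to show that $\II^d\to\VV^d$ is bijective for each $d$.

For $d\le6$, the relations show that $\II^d$ is spanned by the $N_C$ of
length $d$. These satisfy \eqref{linear} because $\Delta_{ij}=\Delta_{ji}$.
Hence the claim follows from Prop.~\ref{additive}.

From now on we fix $d\ge7$ and assume the theorem in codimension less than
$d$. Then $N_C\in R$ is defined for every $C$ of length less than $d$, and
every identity of codimension less than $d$ in $H^\ev(Y_n)$ holds in $R$.

\subsection{Long Necklaces}

\begin{lm}
If $C$ has length $d$, the element $b_PN_{C\setminus P}\in R^d$ does not
depend on the chord $P$.
\end{lm}

\begin{proof}
Call two chords $P,P'$ independent if they are disjoint and each remains a
chord when the other is erased. In this case Lemma~\ref{chord} shows that
both elements equal $b_Pb_{P'}N_{C\setminus P\setminus P'}$. So it suffices
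to connect any two chords by a chain of independent pairs.

Number the gaps modulo $d$. The chord $\{e,e+2\}$ is independent of both
$\{e+3,e+5\}$ and $\{e+4,e+6\}$. This connects all chords of the form
$\{e,e+2\}$. Since $d\ge7$, any chord has three consecutive gaps $e,e+1,e+2$
on one of its sides, and it is then independent of $\{e,e+2\}$.
\end{proof}

We denote this element by $N_C$. It satisfies $N_C=N_{\bar C}$ and maps to
the class of the same name. Let $\NN\subset\II^d$ be the span of these
elements.

\begin{lm}\label{span}
One has $R^1\II^{d-1}\subset\NN$, and the map $\NN\to\VV^d$ is bijective.
\end{lm}

\begin{proof}
Let $C$ have length $d-1\ge6$, and let $i\ne j$. Choose a chord $P$ which
avoids the two gaps bounding the block of $i$. Multiplying \eqref{divisor}
for $C\setminus P$ by $b_P$ shows that \eqref{divisor} holds for $C$ in $R$.
This gives the inclusion. It also gives the relations \eqref{linear} in
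$\NN$, so Prop.~\ref{additive} applies.
\end{proof}

It remains to prove that $\II^d=\NN$. By Lemma~\ref{chord}, a necklace
class of length $e$ with $4\le e<d$ lies in $\sum_Sb_S\II^{e-2}$. In
particular $R$ and $\II$ are generated in codimension at most $3$. Thus
$\II^d$ is the sum of the spaces $R^{d-e}\II^e$ with $4\le e<d$, and hence
it is spanned by the products
\[
b_SN_C,\qquad C\text{ of length } r=d-2\ge5 .
\]
We treat separately the cases where $S$ is incompatible or compatible
with~$C$.

\subsection{Incompatible Products}

We give a block the sign $+$ if it lies in $S$ and the sign $-$ if it lies
in $S^c$. A run of consecutive blocks is called mixed if its union is mixed.

\begin{lm}\label{words}
Let $S$ be incompatible with $C$. Then either $C$ can be divided into three
mixed runs, or one of $S,S^c$ meets exactly two blocks and these are not
adjacent.
\end{lm}

\begin{proof}
Suppose that there are no three disjoint mixed runs. Then at most two
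blocks are mixed.

If two are mixed, each of the two runs between them has constant sign. By
incompatibility, both runs are nonempty and have the same sign. The opposite
sign then occurs only inside the two mixed blocks.

If one is mixed, the remaining blocks form a word in $+$ and $-$. It has at
least two sign changes by incompatibility, and any two of them involve a
common block. So it has the form $+\cdots+-+\cdots+$, up to a change of sign.

If none is mixed, there are at least four maximal runs of constant sign. Six
or more would give three disjoint mixed runs, so there are exactly four. Two
consecutive runs of length at least $2$ would also give three disjoint mixed
runs. Hence two opposite runs have length $1$.
\end{proof}

\begin{lm}\label{zero}
If $S$ is incompatible with $C$, then $b_SN_C=0$ in $R^d$.
\end{lm}

\begin{proof}
If $S$ is incompatible with $C\setminus P$ for some chord $P$, then
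$b_SN_C=b_P(b_SN_{C\setminus P})=0$. We go through the possibilities in
Lemma~\ref{words}, replacing $S$ by $S^c$ when necessary.

\emph{Case 1: $C$ is divided into three mixed runs.} It is enough to find a
chord among the $r-3$ gaps inside the runs. There is one unless $r=5$ and the
runs have lengths $1,1,3$. In that event the first two or the last two blocks
of the long run are already a mixed run. Moving the remaining block to the
neighboring run gives lengths $1,2,2$, and the two inner gaps form a chord.

\emph{Case 2: $S$ meets exactly two blocks, and both runs between them have
length at least $2$.} Take for $P$ one gap inside each of these runs.

In the remaining cases $C=(I_1,\ldots,I_r)$, and $S$ meets exactly $I_1$
and $I_3$.

\emph{Case 3: $S\ne I_1\cup I_3$.} After reversing $C$ if necessary, $I_3$ is
mixed. Let $P$ be the chord with $S_P=I_2\cup I_3$. By Lemma~\ref{chord},
$b_SN_{C\setminus P}=N_E$, where
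\[
E=\big((I_1\cup I_2)\setminus S,\ I_1\cap S,\ I_3\cap S,\
(I_3\cup I_4)\setminus S,\ I_5,\ldots,I_r\big).
\]
So $b_SN_C=b_PN_E$. The necklace $E$ consists of three runs which are mixed
for $S_P$: its second and third blocks, its fourth block, and all the
others. The product vanishes by Case 1.

\emph{Case 4: $S=I_1\cup I_3$.} Choose $p_s\in I_s$ for $1\le s\le5$. Let $z$
be the sum of the $b_{S'}$ over all $S'$ which contain $p_1,p_3$ and none of
$p_2,p_4,p_5$. By Lemma~\ref{five}, $z$ is a polynomial in elements of $R^1$.
Hence $zN_C\in\NN$ by Lemma~\ref{span}. Every $S'$ in the sum is incompatible
with $C$, and its complement meets at least three blocks. So every $S'\ne S$
falls under Cases 1--3, and $b_SN_C=zN_C\in\NN$. This element has image zero
in cohomology, so it vanishes by Lemma~\ref{span}.
\end{proof}

\subsection{Compatible Products}

\begin{lm}\label{compatible}
If $S$ is compatible with $C$, then $b_SN_C\in\NN$.
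\end{lm}

\begin{proof}
Call a gap of $C$ an \emph{end} if it bounds $S$ in some refinement of $C$
in which $S$ is a union of consecutive blocks. There are at most two ends.
Indeed, there are two if no block is mixed, and none if two blocks are mixed.
Suppose that exactly one block is mixed. If the signs of the other blocks
change, the gap where they do is the only end. If they do not, every end
bounds the mixed block.

Since $r\ge5$, there is a chord $P$ which contains no end. We have
$b_SN_C=b_P(b_SN_{C\setminus P})$. Call a refinement $E$ of $C\setminus P$
\emph{good} if one of the following holds:
\begin{enumerate}
\item[(a)] $E$ and $C$ have no common refinement;
\item[(b)] they have one, and in it neither gap of $P$ is a gap of $E$.
\end{enumerate}
If $E$ is good of length $r$, then $b_PN_E\in\NN$. In case (a), $S_P$ is
incompatible with $E$ by Lemma~\ref{chord}, and Lemma~\ref{zero} applies. In
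case (b), adding the two gaps of $P$ to $E$ gives a necklace of length $d$
with chord $P$, and $b_PN_E$ is its class by definition. So it is enough to
write $b_SN_{C\setminus P}$ as a combination of classes of good necklaces.
This has codimension $d-2$, so we may work in cohomology.

By \eqref{excess}, $b_SN_{C\setminus P}$ is a combination of classes
$\xi_{E*}\mu$, where $\mu$ is a monomial in the cotangent classes at the
nodes, and every new gap of $E$ bounds $S$. These $E$ are good because $P$
contains no end.

We remove the factors of $\mu$ one at a time by \eqref{chain}, choosing the
point $p$ anew at each step. Consider a factor at one side of a block $J$ of
a good necklace $E$. If $E$ satisfies (a), so do all its refinements, and any
$p$ will do. Suppose that $E$ satisfies (b). At most one gap of $P$ falls
inside $J$, since $P$ is a chord. If none does, take any $p$. If one does, it
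cuts $J$ into two parts, and we take $p$ in the part on the given side. The
piece which is split off does not contain $p$, so it is not that part. Thus
the new gap is never a gap of $P$, and all resulting necklaces are good. The
remaining cotangent classes restrict to the cotangent classes at the same
nodes, so we can continue until $\mu=1$.
\end{proof}

Lemmas~\ref{zero} and \ref{compatible} give $\II^d=\NN$. This completes the
proof of Thm.~\ref{even}. \qed

\section{Cusp Forms}

For $f\in\CS_{m+2}$ and $u_1,\ldots,u_m\in U$, let
$f(u)=f(u_1,\ldots,u_m)\in H^{m+1}(Y_n)$ be the class which corresponds to
$f\otimes(u_1\wedge\cdots\wedge u_m)$ in Prop.~\ref{additive}. We identify
$f$ with the class $f(e_1-e_{m+1},\ldots,e_m-e_{m+1})$ on $Y_{m+1}$. The
classes $f(u)$ are then linear combinations of pull backs of $f$ under
forgetful maps. For $f,g\in\CS_{m+2}$ we put $(f,g)=\int_{Y_{m+1}}fg$.

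\begin{prop}\label{cusp}
Let $f\in\CS_{m+2}$ and $g\in\CS_{m'+2}$. The product $f(u)g(v)$ is zero if
$m\ne m'$, and it is given by \eqref{product} if $m=m'$.
\end{prop}

\begin{proof}
Both $f(u)$ and $\lambda$ annihilate $\VV$. By Poincar\'e duality it suffices
to compare the integrals of the two sides against a polynomial $z$ in the
$\Delta_{ij}$.

Lift $f$ to $\tilde f\in H^1_c(\MM_{1,1},V_m)$. This gives a compactly
supported class on $Y_n^\circ$. Its image on $Y_n$ is $f(u)$, because odd
classes are determined by their restriction to $Y_n^\circ$. The Leray
spectral sequence is multiplicative. So $\int f(u)g(v)z$ is obtained from
$\tilde f\cup g\in H^2_c(\MM_{1,1},V_m\otimes V_{m'})$ by applying the map of
local systems
\[
V_m\otimes V_{m'}\to\nq,\qquad
x\otimes y\mapsto\int_{X^{n-1}}(x\otimes u)(y\otimes v)\,z .
\]
This map is zero if $m\ne m'$.

For $m=m'$ it is determined by its value on the invariant tensor. This value
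is $\int_{X^{n-1}}\iota(u,v)z$, where
$\iota:\bigwedge^mU\otimes\bigwedge^mU\to M_0$ is natural in $U$ and takes
values in the Schur module $(2^m)$. By Pieri's rule such a map is unique up
to a scalar, and $\det(\theta(u_a,v_b))$ is another one. We check that the
latter is nonzero. Take $n=m+1$ and $u_a=v_a=e_a-e_{m+1}$. In the expansion
of $\det(\alpha_{u_a}\beta_{u_b}+\alpha_{u_b}\beta_{u_a})$, each cycle of a
permutation has two surviving terms, and their signs cancel the sign of the
cycle. Hence
\[
\int_{X^m}\det\big(\theta(u_a,u_b)\big)
=\sum_{\sigma\in S_m}2^{\#\text{cycles of }\sigma}=(m+1)! .
\]

Integration over a fiber is integration against $24\lambda$ on $Y_n$. We
conclude that $f(u)g(v)=c\,\lambda\det(\theta(u_a,v_b))$, with $c$ depending
only on $f$ and $g$. The case just computed gives $(f,g)=c\,(m+1)!/24$.
\end{proof}

\begin{thm}\label{full}
As a graded commutative algebra over $H^\ev(Y_n)$, the ring $H^\bullet(Y_n)$
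is generated by the spaces $\CS_{m+2}\otimes\bigwedge^mU$. The relations are
those of Prop.~\ref{cusp} together with
\begin{equation}\label{oddrel}
N_C\,f(u)=0,\qquad \theta(u_1,u_1)\,f(u_1,\ldots,u_m)=0,
\end{equation}
where $C$ has length at most $3$.
\end{thm}

\begin{proof}
The $N_C$ of length at most $3$ generate the ideal $\VV$. So by
Prop.~\ref{additive} and Lemma~\ref{howe}, the relations \eqref{oddrel}
present $H^\odd(Y_n)$ as a module over $H^\ev(Y_n)$. Prop.~\ref{cusp}
expresses every product of two odd generators as an element of $H^\ev(Y_n)$.
Hence the presented algebra surjects onto $H^\bullet(Y_n)$ and has at most the
same dimension.
\end{proof}

\section{Rational Tails}

\subsection{The Contraction}

Let $\rho:\M_{1,n}\to Y_n$ contract the rational tails. We keep the same
names for classes pulled back by $\rho$. Thus $N_C$ is the push forward of $1$
under the gluing map for the cycle $C$. For $|S|\ge2$ let $D_S$ be the divisor
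of curves with a rational tail carrying exactly the points in $S$. Then
\begin{equation}\label{tails}
\Delta_{ij}=\sum_{S\ni i,j}D_S,
\end{equation}
\begin{equation}\label{nested}
D_SD_T=0\quad\text{unless $S\subset T$, $T\subset S$, or $S\cap T=\emptyset$.}
\end{equation}

For $i\ne j$ consider the morphism $Y_n\to Y_n$ which forgets $x_i$ and puts
it back at $x_j$. Write $y\mapsto y^{ij}$ for the induced ring homomorphism.
It acts as follows.
\begin{itemize}
\item It sends $\Delta_{ij}$ to $-\lambda$ and $\Delta_{ik}$ to $\Delta_{jk}$,
and it fixes the other $\Delta_{kl}$.
\item It sends $N_C$ to zero if $i$ and $j$ are in different blocks.
Otherwise it gives the sum over all ways to remove $i$ and put it into one of
the blocks, including its own.
\item It acts on $f(u)$ through the substitution $e_i\mapsto e_j$ in $U$.
\end{itemize}
The morphism is the identity on $\Delta_{ij}$, so
\begin{equation}\label{restrict}
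D_S\,(y-y^{ij})=0\quad\text{for } i,j\in S .
\end{equation}
If \eqref{restrict} holds for a set of ring generators $y$, it follows for
all $y$.

\begin{prop}\label{blowup}
The algebra $H^\bullet(\M_{1,n})$ is generated over $H^\bullet(Y_n)$ by the
$D_S$, with the relations \eqref{tails}, \eqref{nested}, and \eqref{restrict}.
The same holds with $H^\ev$ in place of $H^\bullet$.
\end{prop}

\begin{proof}
A \emph{nest} is a family $\FF$ of sets of size at least $2$, any two of which
are nested or disjoint. Its maximal members and the remaining singletons form
a partition $\sigma(\FF)$ of $[n]$. Likewise each $S\in\FF$ is partitioned into
its \emph{children}, which are the maximal members of $\FF$ properly contained
in $S$ and the remaining singletons. Let $c_S$ be their number. For a
partition $\sigma$, let $Y_\sigma\subset Y_n$ be the locus where the points in
each part coincide. It is a retract of $Y_n$, isomorphic to $Y_{|\sigma|}$. Let
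$Y_\sigma'$ be its open subset where there are no other coincidences.

The divisors $D_S$ stratify $\M_{1,n}$, with strata
$Y'_{\sigma(\FF)}\times\prod_{S\in\FF}\MM_{0,c_S+1}$. The lowest weight
cohomology $\bigoplus_kW_kH^k$ of such a stratum comes from $Y_{\sigma(\FF)}$,
and hence from $Y_n$. By induction on the strata, $H^\bullet(\M_{1,n})$ is
spanned by the classes $y\prod_{S\in\FF}D_S$ with $y\in H^\bullet(Y_n)$. So the
algebra $Q$ given by our presentation surjects onto $H^\bullet(\M_{1,n})$.

Next we bound $\dim Q$. Let $S$ belong to a nest, with children
$S_1,\ldots,S_c$, and choose $i_a\in S_a$. In $Q$ one has
\begin{equation}\label{reduce}
\prod_{|S_a|\ge2}D_{S_a}\ \prod_{a=2}^c
\Big(\Delta_{i_1i_a}-\sum_{T\supset S}D_T\Big)=0 .
\end{equation}
Indeed, by \eqref{tails} the factor indexed by $a$ is the sum of the $D_T$ with
$i_1,i_a\in T$ and $T\not\supset S$. In a nonzero term of the expanded product
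these sets form a chain. The largest of them contains all $i_a$, and by
\eqref{nested} it contains all $S_a$. This is a contradiction.

Equation \eqref{reduce} rewrites $D_S^{c-1}\prod D_{S_a}$ in terms of monomials
which have fewer factors $D_T$, or the same number of factors and a larger sum
of the sizes $|T|$. Therefore $Q$ is spanned by the elements
\[
y\prod_{S\in\FF}D_S^{k_S},\qquad 1\le k_S\le c_S-2 .
\]
By \eqref{restrict} we may take $y$ to be pulled back from $Y_{\sigma(\FF)}$.
Let $w_\sigma$ be the number of choices of $\FF$ and $(k_S)$ with
$\sigma(\FF)=\sigma$. We have shown that
\[
\dim Q\le\sum_\sigma w_\sigma\dim H^\bullet(Y_\sigma).
\]

Finally we compute the dimension of $H^\bullet(\M_{1,n})$. Over $Y'_\tau$ the map
$\rho$ is a product, with fiber $\prod\M_{0,|B|+1}$, where $B$ runs over the
parts of $\tau$ of size at least $2$. Yuzvinsky \cite{Yu} showed that
$H^\bullet(\M_{0,|B|+1})$ has a basis indexed by the nests in $B$ with exponents
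$1\le k_S\le c_S-2$. So the cohomology of the fiber has dimension
$\sum w_\sigma$, summed over the partitions $\sigma$ which refine $\tau$. Let $h$
denote the value at $1$ of the virtual Poincar\'e polynomial. It is additive and
multiplicative, and it equals the total Betti number for smooth proper stacks.
Then
\[
h(\M_{1,n})=\sum_\tau h(Y'_\tau)\sum_{\sigma\text{ refines }\tau}w_\sigma
=\sum_\sigma w_\sigma h(Y_\sigma).
\]
This agrees with the bound for $\dim Q$. For $H^\ev$, repeat the argument with
the even part of the virtual Poincar\'e polynomial.
\end{proof}

\subsection{The Presentation}

Combining Thms.~\ref{even} and \ref{full} with Prop.~\ref{blowup} gives our main
result. We use \eqref{tails} as the definition of $\Delta_{ij}$. The relations
\eqref{diag} then follow from \eqref{restrict}.

\begin{thm}\label{main}
For every $n\ge1$, the graded commutative algebra $H^\bullet(\M_{1,n})$ is
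generated by the divisors $D_S$, the classes $N_C=N_{\bar C}$ of length at most
$6$, and the spaces $\CS_{m+2}\otimes\bigwedge^mU$. The following is a complete
set of relations:
\begin{enumerate}
\item the relations \eqref{nested};
\item the relations \eqref{restrict}, where $y$ is $\Delta_{kl}$, or $N_C$ of
length at most $3$, or $f(u)$;
\item Getzler's relation \eqref{getzler};
\item the formulas \eqref{divisor} and \eqref{excess} in codimension at most $6$,
expanded by \eqref{expand};
\item the relations \eqref{oddrel};
\item the formula \eqref{product} for $f$ and $g$ of equal weight, and
$f(u)g(v)=0$ for different weights.
\end{enumerate}
Omitting the odd generators and the relations which involve them gives a
presentation of $H^\ev(\M_{1,n})$. \qed
\end{thm}

\begin{rem}
By \cite{P}, the tautological subring of the Chow ring of $\M_{1,n}$ maps
isomorphically onto $H^\ev(\M_{1,n})$. So the theorem presents that ring as well.
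\end{rem}

\section{Minimal Generators and the Koszul Property}

\subsection{Sharpness of the Bounds}

For $n\ge1$ the forgetful map $\M_{g,n+1}\to\M_{g,n}$ has a section. Hence
$H^\bullet(\M_{g,n})$ is an algebra retract of $H^\bullet(\M_{g,n+1})$.

\begin{thm}
The algebra $H^\ev(\M_{1,n})$ is generated in codimension at most $3$, with
relations in codimension at most $6$. For $n\ge11$ neither bound can be lowered.
A minimal set of generators has $\sum_{j\ge3}\binom n{2j}$ elements of
codimension $2$.
\end{thm}

\begin{proof}
By Lemma~\ref{chord}, the generators of length $4$, $5$, and $6$ can be eliminated
from Thm.~\ref{main}. This gives the two bounds.

The space of indecomposable elements is the span of the generators modulo the
linear parts of the relations. In codimension $2$ the count follows from
Lemma~\ref{five}. In codimension $3$ there are $\frac12(3^{n-1}-2^n+1)$
generators. The only relations with a linear part come from \eqref{divisor}, and
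there are $\binom n2(2^{n-2}-1)$ of them. For $n=11$ these numbers are $28501$ and
$28105$. So there is an indecomposable class of codimension $3$, and by retraction
there is one for all $n\ge11$.

Suppose that the relations among a minimal set of generators were generated in
codimension at most $5$. Every term of such a relation contains a generator of
codimension at most $2$. Dividing by these generators would leave a polynomial ring
in at least one variable. This is impossible, since the cohomology has finite
dimension.
\end{proof}

\subsection{The Koszul Property}

Following Berglund \cite{Bg}, we call a cohomology ring \emph{Koszul} if it has an
additional grading by weight for which it is generated in weight one and Koszul.
The generators may have any cohomological degree. For a formal simply connected
space this is equivalent to coformality \cite{Bg}.

\begin{crl}
The ring $H^\bullet(\M_{g,n})$ is Koszul if and only if $g=0$, or $g=1$ and $n\le3$.
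\end{crl}

\begin{proof}
The case $g=0$ is Dotsenko's theorem \cite{Do}. Let $H=H^\bullet(\M_{1,3})$, which
has Hilbert function $1,5,5,1$. A smooth fiber over $\M_{1,1}$ is $X^2$ blown up at a
point, and the four divisors $D_S$ have a nondegenerate intersection matrix on it.
So $H/\operatorname{Ann}(\lambda)$ is a Poincar\'e duality algebra with Hilbert
function $1,4,1$, and is therefore Koszul. Counting dimensions gives
$\operatorname{Ann}(\lambda)=\lambda H$, so this quotient has a linear free resolution
over $H$. An algebra with such a Koszul quotient is Koszul \cite[Ch.~2, Sec.~5]{PP}.
The cases $n\le2$ follow by retraction.

Conversely, suppose that the ring is Koszul, and let $d=3g-3+n$. Since $H^1=0$, the
group $H^2$ has weight one. The top cohomology is spanned by a power of an ample
class, so it has weight $d$. By Poincar\'e duality, each generator pairs with a class
of weight $d-1$, which has degree at least $2d-2$. Hence all generators lie in $H^2$,
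and the ring is a quadratic algebra on $H^2$. This property passes to retracts. So it
suffices to exclude $\M_{1,4}$, and $\M_g$ and $\M_{g,1}$ for $g\ge2$.

For $\M_{1,4}$, Lemma~\ref{five} shows that the seven relations of codimension two
which involve the $b_S$ only serve to eliminate these seven generators. So the
quadratic relations among the divisors are spanned by $\lambda^2=0$, \eqref{nested},
and \eqref{restrict}. They all hold in
\[
\nq[\lambda,x,y]/\big(\lambda^2,\ x(x+\lambda),\ y(y+\lambda)\big)
\]
if we send $D_{\{1,2\}}$ to $x$, $D_{\{3,4\}}$ to $y$, and the other $D_S$ to zero. The
product of $\lambda$ with the left hand side of \eqref{getzler} vanishes in cohomology,
but it is sent to $\lambda xy\ne0$. So the ring is not quadratic.

If a finite dimensional commutative algebra is quadratic on $b$ generators, its ideal
contains a regular sequence of $b$ quadrics, so the algebra vanishes above degree $b$.
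By \cite{AC}, the second Betti numbers of $\M_g$ and $\M_{g,1}$ are $2$ and $3$ for
$g=2$, and they are $\lfloor g/2\rfloor+2$ and $g+2$ for $g\ge3$. These are less than
the dimensions $3g-3$ and $3g-2$.
\end{proof}

\end{document}
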